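\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{indentfirst}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}{Lemma}\numberwithin{lemma}{section}
\newtheorem{proposition}{Proposition}\numberwithin{proposition}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}\numberwithin{definition}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}\numberwithin{remark}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pos}{\mathscr{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NP}{\boldsymbol{\Gamma}_+}

\title{Positivity of ${}_2F_3$ hypergeometric functions on the Newton polyhedron for all positive numerator parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

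\maketitle

\textsc{Abstract.} {\small We prove that, for arbitrary $a_1, a_2>0$,
\begin{equation*}
{}_2F_3\left[\begin{array}{c}
a_1, a_2\\ b_1, b_2, b_3\end{array}\biggr| -x^2\right]\ge 0\qquad(x>0)
\end{equation*}
whenever $(b_1,b_2,b_3)$ lies in the Newton polyhedron generated by the permutations of both
$(a_2, a_1+1/2, 2a_1)$ and $(a_1, a_2+1/2, 2a_2)$. The inequality is strict except at these permutations.
Cho and Chung obtained this under restrictions on $(a_1,a_2)$, all of which are removed here.
As an application, we enlarge their region of positivity for fractional integrals of Bessel functions.}

\medskip

\textsc{Keywords.} {\small Bessel functions, gamma quotients, Newton polyhedron, ${}_2F_3$ hypergeometric functions, third-order differential equations.}

\section{Introduction}

The subject of this paper is the sign of
\begin{equation}\label{Phi}
\Phi(x) = {}_2F_3\left[\begin{array}{c}
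a_1, a_2\\ b_1, b_2, b_3\end{array}\biggr| -x^2\right]\qquad(x>0),
\end{equation}
where all five parameters are positive. Let $\mathcal A$ be the set of permutations of $(a_2, a_1+1/2, 2a_1)$
and $\mathcal B$ the set of permutations of $(a_1, a_2+1/2, 2a_2)$.
If $\mathbf b=(b_1,b_2,b_3)\in\mathcal A\cup\mathcal B$, one numerator parameter cancels, and the classical formula \cite[5.4]{Wa}
\begin{equation}\label{J}
J_\nu^2(x) = \frac{(x/2)^{2\nu}}{\Gamma(\nu+1)^2}\,
{}_1F_2\left[\begin{array}{c} \nu+1/2\\ \nu+1, 2\nu+1\end{array}\biggr| -x^2\right]
\end{equation}
shows that $\Phi$ is nonnegative with infinitely many zeros. The \emph{Newton polyhedron} $\NP(E)$ of a set $E\subset\R^3$ is the
convex hull of $E+[0,\infty)^3$. We ask whether $\Phi$ is nonnegative throughout $\NP(\mathcal A\cup\mathcal B)$.

For ${}_1F_2$, following work of Fields and Ismail \cite{FI} and Gasper \cite{Ga}, the corresponding question was settled by
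Cho and Yun \cite{CY}. Cho, Chung and Yun \cite{CCY} enlarged the region, and Kadankova, Simon and Wang \cite{KSW}
gave a short proof of the result of \cite{CY} by Mellin convolution.
It is conjectured in \cite{KSW} that the positivity region of ${}_1F_2$ is convex in the denominator parameters.
A related convexity conjecture of Askey was recently proved by Castillo and Yakubovich \cite{CaY}.

For ${}_2F_3$, the closest work is that of Cho and Chung \cite{CC}, who introduced the polyhedron $\NP(\mathcal A\cup\mathcal B)$.
Their main result \cite[Theorem 8.1]{CC} is that it is a positivity region provided that
\begin{equation}\label{old}
\left\{\begin{aligned}
&a_1<a_2\le \min\left(2a_1,\, \tfrac12\right) &&\text{if}\quad a_1<\tfrac12,\\
&a_1<a_2\le \min\left(2a_1,\, \tfrac32 a_1+\tfrac34\right) &&\text{if}\quad a_1\ge \tfrac12.
\end{aligned}\right.
\end{equation}
For $a_1<a_2$ they treat the smaller polyhedron $\NP(\mathcal B)$ without restriction, and $\NP(\mathcal A)$ under conditions which bound
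$a_2$ in terms of $a_1$. We know of no later improvement.

Our main result, Theorem \ref{main}, states that \emph{$\NP(\mathcal A\cup\mathcal B)$ is a positivity region for every pair $a_1,a_2>0$}.

The proof in \cite{CC} uses Gasper's expansion $\Phi(x)=x^{-2\nu}\sum C_nJ^2_{n+\nu}(x)$ with $2\nu+1=b_1+b_2+b_3-a_1-a_2-1/2$, and shows that
all $C_n$ are nonnegative. In general they are not. The coefficient $C_1$ has the sign of $b_1b_2b_3-2(\nu+1)a_1a_2$, which is negative at
the point $(13/4,\,35/4,\,33/2)$ of the polyhedron for $(a_1,a_2)=(3,11)$.

We therefore proceed differently. As in \cite{KSW}, completely monotone quotients of gamma functions transfer positivity from one set of parameters to
another (Section 2). This reduces the problem to a single segment joining $\mathcal A$ to $\mathcal B$, and it settles part of that segment.
For the rest we apply to $\Phi$ the third-order operator that annihilates a Bessel square.
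A quadratic identity shows that $\Phi$ cannot vanish while the resulting function is nonnegative (Section 3).
That function is handled by integrating perfect squares against beta densities (Section 4).
The segment is treated in Section 5, the theorem is proved in Section 6, and Section 7 gives the application.

Throughout, $(z)_k=z(z+1)\cdots(z+k-1)$. By symmetry we assume $a_1\le a_2$, and we write
\begin{equation*}
h=\tfrac12,\qquad a=a_1,\qquad d=a_2-a_1,\qquad \beta_j=b_j-a.
\end{equation*}
Only points with all $\beta_j\ge0$ will occur.

\section{Transference by gamma quotients}

To a function $m(u)$, $u\ge a$, of at most exponential growth we attach the entire function
$$\la m\ra(y)=\sum_{k=0}^\infty m(a+k)\frac{(-y)^k}{k!}.$$
Let $\Pos$ be the convex cone of those $m$ for which $\la m\ra\ge0$ on $(0,\infty)$. If
\begin{equation}\label{M}
M(u)=\frac{\Gamma(u)\Gamma(u+d)}{\Gamma(u+\beta_1)\Gamma(u+\beta_2)\Gamma(u+\beta_3)},
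\end{equation}
then $\Phi(x)$ is a positive constant multiple of $\la M\ra(x^2)$. For $c>0$ put
\begin{equation*}
g_c(u)=\frac{\Gamma(u)}{\Gamma(u+h)\Gamma(u+c)},\qquad f_c(y)=\sqrt{\pi y}\,J^2_{c-h}(\sqrt y).
\end{equation*}
By \eqref{J}, $f_c(y)=y^c\sum_k g_c(c+k)(-y)^k/k!$. Consequently, for $r\ge0$ and $j=0,1,2,\dots$,
\begin{equation}\label{base}
S_r(u):=\frac{\Gamma(u+r)}{\Gamma(u+r+h)\Gamma(u+a+2r)}\in\Pos,\qquad (a-u)_j\,g_{a+j}(u)\in\Pos,
\end{equation}
the attached functions being $y^{-a-r}f_{a+r}(y)$ and $y^{-a}f_{a+j}(y)$. We have $M=S_0$ on $\mathcal A$ and $M=S_d$ on $\mathcal B$.

\begin{definition}
For tuples $\mathbf x,\mathbf y$ of nonnegative numbers, of the same length, we write $\mathbf x\succeq\mathbf y$ if
$\sum_i t^{x_i}\ge\sum_i t^{y_i}$ for $0<t<1$. In this case
$$G(u)=\prod_i\frac{\Gamma(u+x_i)}{\Gamma(u+y_i)}$$
is called a \emph{transfer factor}.
\end{definition}

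A product of transfer factors is a transfer factor. Their complete monotonicity is known (see \cite{Al}, \cite{GI}, \cite{KP}).
We recall the argument because we also need strict positivity.

\begin{proposition}\label{transfer}
Let $G$ be a transfer factor and $0<y_0\le\infty$. If $\la m\ra\ge0$ on $(0,y_0)$, then $\la Gm\ra\ge0$ on $(0,y_0)$.
The latter inequality is strict if $m(a)>0$ and $G\not\equiv1$.
\end{proposition}

\begin{proof}
The function
$$-\frac{G'(u)}{G(u)}=\int_0^1\frac{\sum_i(t^{x_i}-t^{y_i})}{1-t}\,t^{u-1}dt$$
is completely monotone on $(0,\infty)$, and hence so is $G$. By Bernstein's theorem,
$G(u)=\int_{(0,1]}t^u\,d\varrho(t)$ with $\varrho\ge0$. Thus
$$\la Gm\ra(y)=\int_{(0,1]}\la m\ra(yt)\,t^a\,d\varrho(t),$$
which gives the first assertion.

If $G\not\equiv1$, cancel the entries common to $\mathbf x$ and $\mathbf y$. Letting $t\to0$ in the definition
shows that the smallest remaining entry belongs to $\mathbf x$, so $G$ has a pole. Therefore $\varrho$ is not supported away from $0$.
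Since $\la m\ra(yt)>0$ for small $t$, the integral is positive.
\end{proof}

\begin{lemma}\label{order}
Each of the following conditions implies $\mathbf x\succeq\mathbf y$.
\begin{itemize}
\item[\rm(i)] For every $k$, the sum of the $k$ smallest $x_i$ is at most the sum of the $k$ smallest $y_i$.
This holds in particular if $x_i\le y_i$ for all $i$.
\item[\rm(ii)] The tuples have three or four entries,
$$\sum x_i=\sum y_i,\qquad \sum x_i^2\ge\sum y_i^2,\qquad \min x_i\le\min y_i,$$
and, in the case of four entries, $\max x_i\le\max y_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Tomi\'c--Weyl inequality \cite[4.B.2]{MOA} for the decreasing convex function $z\mapsto t^z$.

For (ii) we use a sign-change argument of Karlin--Novikoff type \cite{KN}. Arrange both tuples in ascending order and put
$\phi(z)=\sum_i[(z-x_i)_+-(z-y_i)_+]$. This function has compact support, and
$$\sum_i[f(x_i)-f(y_i)]=\int f''\phi$$
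for smooth $f$. Taking $f(z)=z^2$ gives $\int\phi\ge0$.

Suppose that $\phi$ took a negative value and later a positive one. Then
$\phi'(z)=\#\{x_i\le z\}-\#\{y_i\le z\}$ would take the signs $-,+,-$ in this order. There would be indices $i<j<k$ with
$y_i<x_i$, $y_j>x_j$, $y_k<x_k$, which the hypotheses on the extreme entries exclude.
Hence $\phi\ge0$ to the left and $\phi\le0$ to the right of some point $z_0$.
For $f(z)=t^z$ the function $f''$ is positive and decreasing, so $\int f''\phi\ge f''(z_0)\int\phi\ge0$.
\end{proof}

\section{A comparison principle}

With $M$ as in \eqref{M} and a free parameter $r>0$, put
\begin{align}
P(u)&=(u+\beta_1)(u+\beta_2)(u+\beta_3),\qquad M^+(u)=M(u)/P(u),\nonumber\\
N_r(u)&=(u+r)P(u)-u(u+d)(u+r+h)(u+a+2r).\label{N}
\end{align}
The proof below rests on a quadratic form that is classical in the oscillation theory of third-order equations (see \cite{Gr}).

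\begin{proposition}\label{comparison}
Suppose that $N_r\not\equiv0$ and $N_r(u)=N^*(u)+c(u+\beta_1)$, where $c\ge0$ and $N^*M^+\in\Pos$.
Then $\la M\ra>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Put $\Psi=\la M\ra$, $\nu=a+r-h>-h$ and $\theta=y\,d/dy$. Since $M(u+1)=u(u+d)M^+(u)$, comparing the coefficients of $y^{k+1}$, with $u=a+k$, gives
$$\theta(\theta+\nu)(\theta+2\nu)\Psi+y(\theta+\nu+h)\Psi=y\,\la N_rM^+\ra.$$
For $f=y^\nu\Psi$ this reads
$$\theta^3f+(y-\nu^2)\theta f+hyf=y^{\nu+1}\la N_rM^+\ra.$$
The function
$$F=2f\,\theta^2f-(\theta f)^2+(y-\nu^2)f^2$$
satisfies $\theta F=2f\,[\theta^3f+(y-\nu^2)\theta f+hyf]$. Moreover $F=O(y^{2\nu+1})$ as $y\to0$, because the terms of order $y^{2\nu}$ cancel. Hence
\begin{equation}\label{energy}
F(y)=2\int_0^y t^{2\nu}\,\Psi(t)\,\la N_rM^+\ra(t)\,dt.
\end{equation}

We have $\Psi(0)>0$. Suppose that $\Psi$ has a first positive zero $y_0$.
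The function $1/[(u+\beta_2)(u+\beta_3)]$ is a transfer factor, so Proposition \ref{transfer} gives $\la(u+\beta_1)M^+\ra\ge0$ on $(0,y_0)$.
Thus the nonzero entire function $\la N_rM^+\ra$ is nonnegative on $(0,y_0)$, and $F(y_0)>0$ by \eqref{energy}.
But $f(y_0)=0$ gives $F(y_0)=-(\theta f)^2(y_0)\le0$, a contradiction.
\end{proof}

\section{Two auxiliary lemmas}

\subsection{Quadratic multipliers}

\begin{lemma}\label{squares}
Let $n>1$, $\sigma=a+n$, $\zeta\in\R$ and $V_1(u)=(a-u)(\sigma-u)/(n-1)$.
\begin{itemize}
\item[\rm(i)] We have $\big[(u-\zeta)^2+V_1\big]\,g_{\sigma+1}\in\Pos$.
\item[\rm(ii)] If $\alpha>0$, $\gamma>\alpha+1$ and $V_2(u)=(u+\alpha)(u+\gamma)/(\gamma-\alpha-1)$, then
$$\big[4(u-\zeta)^2+V_1+V_2\big]\,g_{\sigma+1}(u)\,\frac{\Gamma(u+\alpha)}{\Gamma(u+\gamma+1)}\in\Pos.$$
\end{itemize}
\end{lemma}

\begin{proof}
Each $f_c$ is bounded and continuous. The Weber--Schafheitlin formula (\cite[13.41]{Wa}, \cite[Appendix]{KSW}) states that
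$$\int_0^\infty y^{-u-1}f_c(y)\,dy=\Gamma(c-u)\,g_c(u)\qquad(0<\operatorname{Re}u<c).$$
It follows that, for $0<c<c'$,
\begin{equation*}
\int_0^1t^{c-1}(1-t)^{c'-c-1}f_{c'}(y/t)\,dt=\int_0^1t^{c-1}(1-t)^{c'-c-1}f_c(yt)\,dt,
\end{equation*}
since both sides are continuous and have the same transform $\Gamma(c'-c)\Gamma(c-u)g_{c'}(u)$.
Take $c=a+j$ and $c'=\sigma+1$, and integrate the right side termwise. For $j=0,1,2$ we obtain
$$\int_0^1\Big(\frac{t}{1-t}\Big)^j t^{a-1}(1-t)^nf_{\sigma+1}(y/t)\,dt=\Gamma(n+1-j)\,y^a\la(a-u)_j\,g_{\sigma+1}\ra(y).$$
Put $Y_1=nt/(1-t)$. For a polynomial $p$ of degree at most two we thus have
$$\int_0^1p(Y_1)\,t^{a-1}(1-t)^nf_{\sigma+1}(y/t)\,dt=\Gamma(n+1)\,y^a\la\tilde p\,g_{\sigma+1}\ra(y),$$
where $p\mapsto\tilde p$ is the linear map
$$1\mapsto1,\qquad Y_1\mapsto a-u,\qquad Y_1^2\mapsto(a-u)^2+V_1.$$
The choice $p=(Y_1-a+\zeta)^2$ proves (i).

For (ii), replace $y$ by $yt'$ and integrate once more over $0<t'<1$, against $t'^{\,\alpha-1}(1-t')^{\gamma-\alpha}$ times a power of
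$Y_2=(\gamma-\alpha)t'/(1-t')$. By the beta integral, this multiplies the expression inside $\la\cdot\ra$ by
$\Gamma(\gamma-\alpha+1)\Gamma(u+\alpha)/\Gamma(u+\gamma+1)$ and extends the above map by
$$Y_2\mapsto u+\alpha,\qquad Y_2^2\mapsto(u+\alpha)^2+V_2,\qquad Y_1Y_2\mapsto(a-u)(u+\alpha).$$
The square $(Y_2-Y_1+a-\alpha-2\zeta)^2$ is sent to $4(u-\zeta)^2+V_1+V_2$, which proves (ii).
\end{proof}

\subsection{An elementary inequality}

\begin{lemma}\label{elementary}
If $0<\lambda\le1/2$ and $0<X,Z\le1$, then
$$X^\lambda-X+X^{1+\lambda}Z^{2\lambda}\le\big(1-\lambda+\lambda ZX^\lambda\big)^2.$$
\end{lemma}

\begin{proof}
Put $\epsilon=1-\lambda$, $k=1-2\lambda\in[0,1)$ and $z=\lambda ZX^\lambda$. Since $Z^{2\lambda}\le k+2\lambda Z$, it suffices to show that
$$z^2+2(\epsilon-X)z+H\ge0,\qquad\text{where}\quad H=\epsilon^2+X-X^\lambda(1+kX).$$
If $X\ge\epsilon$, the left side is at least
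$$H-(X-\epsilon)^2=(1-X^\lambda)(1+kX)-(1-X)^2\ge\lambda(1-X)-(1-X)^2\ge0.$$

If $X<\epsilon$, it suffices to prove $H\ge0$. Put $w=\sqrt X$. The inequality $\tanh(2\lambda v)\ge2\lambda\tanh v$ with $v=-\frac12\log w$ gives
$$X^\lambda\le\frac{k+(2-k)w}{2-k+kw}.$$
With $\ell=2w-1\in(-1,1)$ and $\epsilon=(1+k)/2$, we obtain
\begin{align*}
(2-k+kw)H&\ge(\epsilon^2+w^2)(2-k+kw)-\big(k+(2-k)w\big)(1+kw^2)\\
&=\tfrac14(1-k)\big[2+k+k^2-(8+3k+k^2)w+4(2+k)w^2-4kw^3\big]\\
&=\tfrac18(1-k)\big[(1-\ell)(k-\ell)^2+(1-k)\ell^2(3+\ell)\big]\ge0.\qedhere
\end{align*}
\end{proof}

\section{The segment joining $\mathcal A$ to $\mathcal B$}

Let $\boldsymbol\xi\in\mathcal A$ and $\boldsymbol\eta\in\mathcal B$ be the points whose coordinates are in ascending order.
The numbers $\xi_j-a$ are $a,h,d$ in ascending order, and the numbers $\eta_j-a$ are $0,\,d+h,\,a+2d$ in ascending order.

\begin{proposition}\label{segment}
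If $a_1<a_2$, $0<\lambda<1$ and $\mathbf b=(1-\lambda)\boldsymbol\xi+\lambda\boldsymbol\eta$, then $\Phi(x)>0$ for all $x>0$.
\end{proposition}

The proof occupies this section. Put
$$\epsilon=1-\lambda,\qquad s=\lambda d,\qquad D=2d^2-\tfrac12|\boldsymbol\xi-\boldsymbol\eta|^2.$$
All $\beta_j$ are positive, and
\begin{equation}\label{moments}
\begin{aligned}
s+\beta_1+\beta_2+\beta_3&=d+(s+h)+(a+2s),\\
s^2+\beta_1^2+\beta_2^2+\beta_3^2&=d^2+(s+h)^2+(a+2s)^2+2\epsilon\lambda D.
\end{aligned}
\end{equation}
Indeed, both sides of the second identity are quadratic in $\lambda$, agree at $\lambda=0,1$, and have the same leading coefficient.

\paragraph{Case 1. $D\le0$.}
The quotient $M/S_s$ is the gamma quotient with
$$\mathbf x=(0,\,d,\,s+h,\,a+2s),\qquad \mathbf y=(s,\,\beta_1,\,\beta_2,\,\beta_3).$$
We have
$$\beta_3=\epsilon\max(a,h,d)+\lambda\max(d+h,\,a+2d)\ge\max x_i.$$
By \eqref{moments} and Lemma \ref{order}(ii), $M/S_s$ is a transfer factor. It is not identically $1$, because $0$ occurs only in $\mathbf x$.
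Proposition \ref{transfer} and \eqref{base} give $\la M\ra>0$.

\paragraph{Preparation for $D>0$.}
We first note that $D>0$ forces $d>a$. Suppose that $d\le a$. If $a\ge h$, then $\eta_3-\xi_3=2d$.
If $a<h$, then $(\eta_2-\xi_2)+(\eta_3-\xi_3)=3d$. In either event $|\boldsymbol\xi-\boldsymbol\eta|\ge2d$, so $D\le0$.

From now on $D>0$ and $d>a$. Then $\beta_2\ge a$ and $\beta_3\ge d$, so
$$(h,\,a+1,\,d)\succeq(h,\,a+1,\,d+1)\succeq(\beta_1+1,\,\beta_2+1,\,\beta_3+1).$$
Applying the corresponding transfer factors to $(a-u)g_{a+1}$ gives
\begin{equation}\label{linear}
(a-u)M^+\in\Pos,\qquad (a-u)(u+d)M^+\in\Pos.
\end{equation}
An affine function that is nonnegative at $a$ and at $-\beta_1$ is a nonnegative combination of $a-u$ and $u+\beta_1$.
Since $N_r(0)>0$, Proposition \ref{comparison} yields the following criterion.

\begin{itemize}
\item[(C)] \emph{Suppose that $N_r=N^*+R$ for some $r>0$, where $N^*M^+\in\Pos$ and $R$ is affine with $R(a)\ge0$ and $R(-\beta_1)\ge0$. Then $\Phi>0$.}
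\end{itemize}

With $E=2(s-r)$, $\Pi=\beta_1\beta_2\beta_3$ and $W=h(d-r)(a+r)$, we have
\begin{equation}\label{Nform}
N_r(u)=(u+r)\Big[Eu^2+\big((d+\tfrac14)E-\epsilon\lambda D\big)u+\Pi-W\Big]+rW.
\end{equation}
To check this, note that \eqref{N} gives $N_r(0)=r\Pi$ and $N_r(-r)=rW$, and that $N_r$ is a polynomial of degree at most three with $u^3$-coefficient $E$.
Its $u^2$-coefficient is $-\epsilon\lambda D$ for $r=s$, by \eqref{moments}, and increases by $(d+r+\frac14)E$ when $s$ is replaced by $r$.
These four data determine $N_r$.

For $r=s$ we record the two values
\begin{equation}\label{values}
\begin{aligned}
N_s(a)&=(a+s)\big[\Pi-\epsilon ahd-\epsilon\lambda aD\big],\\
N_s(-\beta_1)&=\beta_1(d-\beta_1)(s+h-\beta_1)(a+2s-\beta_1).
\end{aligned}
\end{equation}

\paragraph{Case 2. $D>0$, $a\le h$.}
Here $\beta_1=\epsilon a$, and there are two configurations.
\begin{itemize}
\item[(a)] If $d\ge h$ or $a+d\le h$, then $\beta_2,\beta_3$ are $s+h$ and $d+\lambda(a+d)$ in some order, and $D=d^2-ad-a^2$.
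\item[(b)] If $d<h<a+d$, then $\beta_2=d+\lambda h$, $\beta_3=h+\lambda(a+2d-h)$, and $D=d^2-ah-(a+d-h)^2$.
\end{itemize}
In both configurations
\begin{equation}\label{small}
\beta_2\beta_3\ge d(s+h),\qquad 2D\le(d-a)(a+2d)\le 2d^2.
\end{equation}

Take $r=s$ and $N^*=\epsilon\lambda D(a-u)(u+s+h)$. We claim that $N^*M^+\in\Pos$. In (b) this follows from \eqref{linear}, since $s+h\ge d$.
In (a), the function $(a-u)(u+s+h)M^+$ is $(a-u)g_{a+1}$ times the gamma quotient with
$$\mathbf x=(h,\,a+1,\,d),\qquad\mathbf y=\big(s+h,\ \epsilon a+1,\ d+\lambda(a+d)+1\big).$$
This is a transfer factor, because $(h,a+1)\succeq(s+h,\epsilon a+1)$ by Lemma \ref{order}(i) and $\lambda a\le s$.

The remainder $R=N_s-N^*$ is affine by \eqref{Nform}. Since $a+2s-\beta_1=\lambda(a+2d)$, \eqref{values} and \eqref{small} give
\begin{align*}
R(a)&=\epsilon a(a+s)\big[\beta_2\beta_3-hd-\lambda D\big]\ge0,\\
R(-\beta_1)&=\epsilon\lambda a(s+h-\beta_1)\big[(d-\beta_1)(a+2d)-(1+\epsilon)D\big]\ge0.
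\end{align*}
Thus (C) applies.

\medskip

In the remaining cases $h<a<d$. With $e=d-a$, we have
\begin{equation*}
\begin{gathered}
\beta_1=\epsilon h,\qquad\beta_2=a+\lambda(e+h),\qquad\beta_3=d+\lambda(a+d),\\
0<D=e(a+d-h)-\tfrac14<d^2.
\end{gathered}
\end{equation*}

\paragraph{Case 3. $D>0$, $a>h$, $\lambda\le1/2$.}
We show that $M/S_r$ is a transfer factor for a suitable $r>0$, that is,
$$L(t):=1+t^d+t^{r+h}+t^{a+2r}-t^r-t^{\beta_1}-t^{\beta_2}-t^{\beta_3}\ge0\qquad(0<t<1).$$
Put $\omega(t)=\epsilon+\lambda t^{a+\lambda e}$. We use
$$1-t^{\beta_1}\ge\epsilon(1-t^h),\qquad t^{\beta_2}\le t^{a+\lambda e}\big[1-\lambda(1-t^h)\big],$$
and then Lemma \ref{elementary} with $X=t^e$ and $Z=t^a$. This gives
\begin{align}
L(t)&\ge(1-t^h)(\omega-t^r)+t^a\Big[t^{2r}-\big(X^\lambda-X+X^{1+\lambda}Z^{2\lambda}\big)\Big]\nonumber\\
&\ge(\omega-t^r)\big[1-t^h-t^a(\omega+t^r)\big].\label{factor}
\end{align}
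There is a unique $t_0\in(0,1)$ with $1-t_0^h=2t_0^a\,\omega(t_0)$. Define $r>0$ by $t_0^r=\omega(t_0)$.
Then both factors in \eqref{factor} vanish at $t_0$.

The second factor decreases in $t$. The first has the sign of $\log\omega(t)-r\log t$, which is a convex function of $\log t$ vanishing at
$t=t_0$ and at $t=1$. Hence both factors are nonnegative on $(0,t_0]$ and nonpositive on $[t_0,1)$, and so $L\ge0$.
Since $L(0+)=1$, the transfer factor is not identically $1$, and $\la M\ra>0$.

\paragraph{Preparation for $\lambda\ge1/2$.}
Let $\sigma$ and $\gamma$ be the values of $\beta_2$ and $\beta_3$ at $\lambda=1/2$, so that $\sigma\le\beta_2$ and $\gamma\le\beta_3$.
Put $n=(e+h)/2$ and $\alpha=d+h$. Then
$$\sigma=a+n,\qquad\alpha=\sigma+n,\qquad\gamma=d+\sigma-\tfrac14=\alpha+\sigma-\tfrac34,\qquad 4n-1=2e.$$
Define further
\begin{equation}\label{zeta}
q=\frac\sigma n,\qquad\rho=\frac\alpha\sigma=1+\frac1q,\qquad\zeta=\frac{\sigma+\frac14+n\rho}{4n-1}.
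\end{equation}
We have $D\le(4n-1)(\sigma-h)$, and
\begin{align*}
\beta_2\beta_3-ad&=\lambda\big[a(a+d)+(e+h)\beta_3\big]\\
&\ge2\lambda\big[\sigma(\sigma-\tfrac14)+nd\big]\ge2\lambda(\sigma-h)\big(\sigma+\tfrac14+n\rho\big).
\end{align*}
Therefore
\begin{equation}\label{Pi}
\Pi-\epsilon ahd=\epsilon h(\beta_2\beta_3-ad)\ge\epsilon\lambda D\zeta.
\end{equation}

\paragraph{Case 4. $D>0$, $a>h$, $\lambda\ge1/2$, $d\le3/2$.}
Take $r=s$ and $N^*=\epsilon\lambda D(a-u)(u+d)$. Then $N^*M^+\in\Pos$ by \eqref{linear}, and $R=N_s-N^*$ is affine.

Since $\zeta\ge(d+\frac34)/(2e)$ and $2ae\le d^2/2\le d+\frac34$, we have $\zeta\ge a$. So $R(a)\ge0$ by \eqref{values} and \eqref{Pi}.
Next, $s+h-\beta_1=\lambda(d+h)$ gives
$$R(-\beta_1)=\epsilon\lambda(d-\beta_1)\big[h(d+h)(a+2s-\beta_1)-D(a+\beta_1)\big].$$
Here $a+2s-\beta_1\ge a+d-\frac14\ge D/e$, and
$$e(a+\beta_1)\le e(a+\tfrac14)\le\tfrac14(d+\tfrac14)^2\le h(d+h).$$
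Hence $R(-\beta_1)\ge0$, and (C) applies.

\paragraph{Case 5. $D>0$, $a>h$, $\lambda\ge1/2$, $d>3/2$.}
Put
$$K(u)=g_{\sigma+1}(u)\,\frac{\Gamma(u+\alpha)}{\Gamma(u+\gamma+1)}.$$
On quadratics $Q=Q_2u^2+Q_1u+Q_0$ define the linear functional
$$\Lambda(Q)=Q_0+\zeta Q_1-\big[\zeta(d+\tfrac14)-\tfrac a4\big]Q_2.$$
We claim that it suffices to find $Q$ such that
\begin{equation}\label{goal}
Q_2>0,\qquad Q_1\le0,\qquad QK\in\Pos,\qquad\Lambda(Q)\le0.
\end{equation}

Given such a $Q$, put
$$c=\frac{\epsilon\lambda D}{(d+\frac14)Q_2-Q_1},\qquad E=cQ_2,\qquad r=s-\frac E2.$$
Then $0<E\le\epsilon\lambda d$, so $d>r\ge\lambda(1+\lambda)d/2>h$. By \eqref{Nform},
$$N_r=c(u+r)Q+R,\qquad R(u)=(u+r)(\Pi-W-cQ_0)+rW.$$
We have $R(-r)=rW>0$. Also, by \eqref{Pi} and $d-r=\epsilon d+E/2$,
$$R(a)=(a+r)\big[\Pi-cQ_0-ah(d-r)\big]\ge-c(a+r)\Lambda(Q)\ge0.$$
Since $-r<-\beta_1<a$, it follows that $R(-\beta_1)\ge0$.

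To apply (C) we still need $(u+r)QM^+\in\Pos$. This function is $QK$ times the gamma quotient with
$$\mathbf x=(h,\,r+1,\,d,\ \sigma+1,\,\gamma+1),\qquad\mathbf y=(\beta_1+1,\,r,\,\alpha,\ \beta_2+1,\,\beta_3+1).$$
The last two entries compare termwise, and $\alpha\ge d+\lambda h$. So it is enough to know that
$$(h,\,r+1,\,d)\succeq(1+\epsilon h,\,r,\,d+\lambda h).$$
These triples have equal sums, their smallest entry is $h$, and the difference of their sums of squares is
$$2r-\lambda d-\epsilon\big(1-\tfrac\lambda2\big)\ge\lambda^2d-\epsilon\big(1-\tfrac\lambda2\big)\ge\tfrac38-\tfrac38=0.$$
Lemma \ref{order}(ii) applies, and the claim is proved. It remains to find $Q$.

\subparagraph{Subcase 5.1. $n\le1$.}
Take $Q=(a-u)(a+1-u)$. Then $QK$ is $(a-u)_2\,g_{a+2}$ times the gamma quotient with $\mathbf x=(\alpha,\,a+2)$ and $\mathbf y=(\sigma+1,\,\gamma+1)$.
These compare termwise, because $n\le1$ and $\gamma=d+(a+d)/2\ge a+1$. Hence $QK\in\Pos$. Moreover
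$$\zeta\ge\frac{a+2n+\frac14}{4n-1}\ge\frac{a+\frac94}{3},$$
so $\Lambda(Q)=a(a+\frac54)-\zeta(2a+d+\frac54)\le a(a+\frac54)-3a\zeta<0$.

\medskip

Now let $n>1$, and let $V_1,V_2$ be as in Lemma \ref{squares}. Note that $\gamma-\alpha-1=\sigma-\frac74$. Put
\begin{align*}
\Theta&=-\Lambda\big((u-\zeta)^2\big)=\zeta^2+\zeta(\alpha-\tfrac14)-\tfrac a4,\\
T_1&=\Lambda(V_1)=\frac{a(\sigma+\frac14)-\zeta(3\sigma-\frac14)}{n-1}.
\end{align*}
From \eqref{zeta} we have $4\zeta=q+\rho+(\zeta+\frac14)/n$. Together with $a=n(q-1)$ and $\alpha=n(q+1)$, this gives the identities
\begin{gather}
4\Theta=aq+\alpha(\rho+1)+q\zeta+4\zeta^2+\tfrac14(q+1),\label{Theta}\\
(n-1)(T_1-aq-q\zeta)=-\tfrac14n(7q+5)-\tfrac14(q-\zeta).\nonumber
\end{gather}
Since $\rho\le2$ and $q<1+a$, we have $(4n-1)(q-\zeta)\ge3a+n-q-\frac14>0$. Hence
\begin{equation}\label{T1}
T_1\le aq+q\zeta-\frac n{n-1}\cdot\frac{7q+5}4.
\end{equation}

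\subparagraph{Subcase 5.2. $n>1$, and $q\le2$, or $\sigma\le3$, or both $q\le5/2$ and $\sigma\le9$.}
Take $Q=(u-\zeta)^2+V_1$. The first three requirements of \eqref{goal} hold by Lemma \ref{squares}(i), since $\alpha\le\gamma+1$.
Use \eqref{Theta} and \eqref{T1}, together with $aq=\sigma(q-1)$ and $3q\zeta-4\zeta^2\le9q^2/16$. We obtain
$$4\Lambda(Q)=4(T_1-\Theta)\le\sigma\psi(q)+\tfrac9{16}q^2-7q-5,\qquad\psi(q)=3(q-1)-\rho(\rho+1).$$
The function $\psi$ is increasing, with $\psi(2)<0$, $\psi(5/2)=57/50$ and $\psi(3)=26/9$.
Since $q<\sigma$, each of the three alternatives gives $1<q\le3$ and $\sigma\psi(q)\le11$.
The convex function $\frac9{16}q^2-7q+6$ is negative at $q=1$ and at $q=3$. Hence $\Lambda(Q)<0$.

\subparagraph{Subcase 5.3. $n>1$, $q>2$, $\sigma>3$, and $q>5/2$ or $\sigma>9$.}
Take $Q=4(u-\zeta)^2+V_1+V_2$. Then $QK\in\Pos$ by Lemma \ref{squares}(ii). With $\kappa=\sigma/(\sigma-\frac74)$, we have
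$$\rho\le\tfrac32,\qquad\zeta\ge\tfrac14(q+\rho)\ge\tfrac78,\qquad\kappa\le\tfrac{12}5,\qquad\kappa\le\frac{\sigma}{\sigma-q}=\frac n{n-1}.$$
Since $a+\sigma\ge3n$ and $\alpha+\gamma\le4\sigma$,
$$Q_1=-8\zeta-\frac{a+\sigma}{n-1}+\frac{\alpha+\gamma}{\sigma-\frac74}\le-7-3+4\kappa<0.$$
Next, using $\gamma=\sigma(\rho+1)-\frac34$ and $a=\sigma(2-\rho)$,
\begin{align*}
\Lambda(V_2)&=\frac{\alpha\gamma+\frac a4+\zeta(\alpha+\sigma-h)}{\sigma-\frac74}\\
&\le\alpha(\rho+1)+\kappa\Big[\tfrac14(7\rho^2+3\rho+2)+\zeta(\rho+1)\Big].
\end{align*}
Combining this with \eqref{Theta} and \eqref{T1} gives
$$\Lambda(Q)\le\kappa\Big[\tfrac14(7\rho^2+3\rho-7q-3)+\zeta(\rho+1)\Big]-4\zeta^2-\tfrac14(q+1).$$
\begin{itemize}
\item[(i)] If $q>5/2$, then $\rho\le7/5$, and
$$\Lambda(Q)\le\tfrac{12}5\big(\tfrac{12}5\zeta-\tfrac35\big)-4\zeta^2-\tfrac78\le\big(\tfrac{36}{25}\big)^2-\tfrac{36}{25}-\tfrac78<0.$$
\item[(ii)] If $\sigma>9$, then $\kappa\le5/4$, and
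$$\Lambda(Q)\le\tfrac54\big(\tfrac52\zeta+\tfrac{13}{16}\big)-4\zeta^2-\tfrac34.$$
The right side decreases for $\zeta\ge7/8$ and equals $-1/16$ at $\zeta=7/8$.
\end{itemize}

Thus \eqref{goal} can be met in every subcase. This proves Proposition \ref{segment}.\qed

\section{Main positivity result}

\begin{theorem}\label{main}
Let $a_1,a_2>0$. If $(b_1,b_2,b_3)\in\NP(\mathcal A\cup\mathcal B)$, then $\Phi(x)\ge0$ for all $x>0$.
The inequality is strict for all $x>0$ unless $(b_1,b_2,b_3)\in\mathcal A\cup\mathcal B$.
\end{theorem}

\begin{proof}
We may assume $a_1\le a_2$ and $b_1\le b_2\le b_3$. For some $\lambda\in[0,1]$, the point $\mathbf b$ dominates coordinatewise a point
$(1-\lambda)\mathbf p+\lambda\mathbf q$, with $\mathbf p$ in the convex hull of $\mathcal A$ and $\mathbf q$ in that of $\mathcal B$.
The sum of the $k$ smallest coordinates is a symmetric, increasing and concave function on $\R^3$. Hence, with
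$\mathbf b^*=(1-\lambda)\boldsymbol\xi+\lambda\boldsymbol\eta$,
\begin{equation}\label{partial}
b_1+\cdots+b_k\ge b_1^*+\cdots+b_k^*\qquad(k=1,2,3).
\end{equation}
By Lemma \ref{order}(i), the function \eqref{M} for $\mathbf b$ is the function \eqref{M} for $\mathbf b^*$ times a transfer factor.
This factor is identically $1$ only if $\mathbf b=\mathbf b^*$.

If $\mathbf b^*$ is $\boldsymbol\xi$ or $\boldsymbol\eta$, then $\Phi\ge0$ at $\mathbf b^*$ by \eqref{base}.
Otherwise $\Phi>0$ at $\mathbf b^*$ by Proposition \ref{segment}. Both assertions now follow from Proposition \ref{transfer}.
\end{proof}

\begin{remark}\label{description}
Conversely, \eqref{partial} implies $\mathbf b\in\NP(\mathcal A\cup\mathcal B)$, by \cite[4.C.1, 5.A.9]{MOA}.
Let $a_1<a_2$. As $\lambda$ increases, $b_1^*$ decreases from $\xi_1$ to $a_1$. The other two partial sums do not decrease, because $\eta_3\le\xi_3+2d$.
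It is therefore enough to test the smallest admissible $\lambda$. A point with $b_1\le b_2\le b_3$ belongs to the polyhedron if and only if
\begin{equation}\label{explicit}
\left\{\begin{aligned}
b_1&\ge a_1,\\
b_1+b_2&\ge(1-\vartheta)(\xi_1+\xi_2)+\vartheta(\eta_1+\eta_2),\\
b_1+b_2+b_3&\ge3a_1+a_2+\tfrac12+2\vartheta(a_2-a_1),
\end{aligned}\right.
\end{equation}
where $\vartheta=\max\{0,\,(\xi_1-b_1)/(\xi_1-a_1)\}$.
\end{remark}

\begin{remark}
By \cite[Proposition 2.2]{CC}, nonnegativity of $\Phi$ requires $b_j\ge a_1$ for each $j$ and $b_1+b_2+b_3\ge3a_1+a_2+1/2$.
The four corresponding supporting planes of the polyhedron are thus best possible.

The polyhedron is nevertheless not the whole positivity region in general.
For example, Lemma \ref{order}(ii) gives $\Phi\ge0$ whenever
$$\sum b_j=\sum\xi_j,\qquad\min b_j\ge\xi_1,\qquad\sum b_j^2\le\sum\xi_j^2,$$
and this includes points outside the polyhedron when the $\xi_j$ are distinct.
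We do not determine the exact region, nor whether it is convex.
\end{remark}

\section{Fractional integrals of Bessel functions}

In this section $\alpha,\lambda,\mu$ denote the parameters of the inequality
\begin{equation}\label{Bessel}
\int_0^x(x-t)^\lambda\,t^\mu J_\alpha(t)\,dt\ge0\qquad(x>0),
\end{equation}
where $\alpha>-1$, $\lambda>-1$ and $\alpha+\mu>-1$. Termwise integration (see \cite{CC}, \cite{Ga}) shows that the integral has the sign of $\Phi(x/2)$ with
$$a_1=\frac{\alpha+\mu+1}2,\qquad a_2=a_1+\frac12,\qquad
\{\beta_j\}=\Big\{\frac{\alpha-\mu+1}2,\ \frac{\lambda+1}2,\ \frac{\lambda+2}2\Big\}.$$
Condition \eqref{old} holds here exactly when $\mu\ge-\alpha$. For $\mu<-\alpha$, the result of \cite[Theorem 9.1]{CC} uses only $\NP(\mathcal B)$.
The full polyhedron gives the following.

\begin{theorem}\label{application}
Let $\alpha>-1$, $\lambda>-1$ and $-\alpha-1<\mu\le\min(-\alpha,\,\alpha+1)$. Put
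$$\vartheta=\frac{\max(0,\ 2\mu,\ \alpha+\mu-\lambda)}{\alpha+\mu+1}.$$
Then \eqref{Bessel} holds if
$$\lambda\ge\mu-\tfrac12+\vartheta\qquad\text{and}\qquad\min(\lambda-2\mu,\ 2\lambda+1-\alpha-\mu)\ge-\vartheta(\alpha+\mu).$$
The inequality is strict unless $(\alpha,\lambda,\mu)=(-1/2,\,1,\,1/2)$.
\end{theorem}

\begin{proof}
We have $a\le1/2$ and $d=1/2$. So the numbers $\xi_j-a$ are $a,\frac12,\frac12$, and the numbers $\eta_j-a$ are $0,\,1,\,a+1$.
The number $\vartheta$ is the one in Remark \ref{description}.
The first line of \eqref{explicit} follows from $\mu\le\alpha+1$ and $\lambda>-1$. Its third and second lines are the two displayed conditions.

Two of the $\beta_j$ are positive and differ by $1/2$. This is impossible on $\mathcal A$, and on $\mathcal B$ it occurs only for the stated triple.
Theorem \ref{main} completes the proof.
\end{proof}

For $\mu\le\min(0,-\alpha)$, the case $\vartheta=0$ shows that \eqref{Bessel} holds strictly whenever
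$$\lambda\ge\max\big(\alpha+\mu,\ 2\mu,\ \mu-\tfrac12\big).$$
For instance,
$$\int_0^x(x-t)^\lambda\,t^\mu J_0(t)\,dt>0\qquad(x>0,\ \ -1<\mu<0,\ \ \lambda\ge\mu),$$
whereas \cite[Theorem 9.1]{CC} requires $\lambda\ge\mu+1/2$ in this range of $\mu$.

\end{document}
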